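\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Stop}{\mathsf{Stop}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{The sharp Dorronsoro theorem on Ahlfors regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

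\begin{abstract}
Azzam, Mourgoglou and Villa introduced a square function on uniformly rectifiable sets and placed its $L^p$ norm, $1<p<\infty$, between those of the tangential gradient and of the Haj\l asz gradient. We show that it is comparable to the latter. In fact, for an Ahlfors $d$-regular set and any $0<p<\infty$, $0<q\le\infty$, the square function built from $L^q$ averages gives an equivalent quasinorm on the Haj\l asz--Sobolev space $M^{1,p}$ if and only if the set is uniformly rectifiable and $1/q+1/d>\max\{1/p,1/2\}$. It controls the Haj\l asz gradient on every Ahlfors regular set and for all exponents. We also find all the weak type estimates, and we strengthen Merlo's recent solution of the WALA conjecture by means of a short martingale argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

By Rademacher's theorem, a Lipschitz function is nearly affine in all small balls around a typical point. Dorronsoro discovered that the errors in these approximations are square summable over the scales, and that they determine the Sobolev norm of the function. In this paper we find the Ahlfors regular sets, and the exponents, for which this remains true.

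Throughout, $1\le d\le n-1$ are integers, $E\subset\R^n$ is a closed set of positive diameter, and $\sigma=\mathcal H^d|_E$. We always assume that $E$ is \emph{Ahlfors $d$-regular}:
\[
C_E^{-1}r^d\le\sigma(B(x,r))\le C_Er^d\qquad\text{for }x\in E,\ 0<r\le\diam E .
\]
For a ball $B$ centered on $E$ and $0<q\le\infty$, let $\|u\|_{q,B}=(\fint_B|u|^q\,d\sigma)^{1/q}$, with the essential supremum if $q=\infty$. For $f:E\to\R$ put
\[
\Omega_f^q(B,A)=\frac{\|f-A\|_{q,B}}{r_B},\qquad
\Omega_f^q(B)=\inf_A\Omega_f^q(B,A),
\]
where $A:\R^n\to\R$ is affine, and
\[
G^qf(x)=\Big(\int_0^\infty\Omega^q_f(B(x,r))^2\,\frac{dr}r\Big)^{1/2}.
\]
The letter $s$ will always denote the exponent given by
\begin{equation}\label{e:s}
\frac1s=\frac1q+\frac1d .
\end{equation}

\begin{theorem}[Dorronsoro \cite{Do}]
Let $E=\R^d$, $1<p<\infty$, $1\le q\le\infty$ and $s<\min\{p,2\}$. A function $f\in L^p$ belongs to $W^{1,p}$ exactly when $G^qf\in L^p$, and then $\|G^qf\|_p\approx\|\nabla f\|_p$.
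\end{theorem}

The set $E$ is \emph{uniformly rectifiable} (UR) if there are $\theta,L>0$ such that, for all $x\in E$ and $0<r<\diam E$, some $L$-Lipschitz image of a ball of radius $r$ in $\R^d$ meets $B(x,r)$ in $\sigma$-measure at least $\theta r^d$. On such a set $G^q$ need not control the gradient, because it does not see how $E$ bends. Azzam, Mourgoglou and Villa \cite{AMV} therefore considered
\[
\beta^q(B)=\inf_P\frac{\|\dist(\cdot,P)\|_{q,B}}{r_B},\qquad
\gamma^q_f(B)=\inf_A\big\{\Omega_f^q(B,A)+|\nabla A|\,\beta^q(B)\big\},
\]
where $P$ runs over the affine $d$-planes, and the square function
\[
\G^qf(x)=\Big(\int_0^\infty\gamma^q_f(B(x,r))^2\,\frac{dr}r\Big)^{1/2}\ \ge\ G^qf(x).
\]
(They write it as a sum over dyadic cubes. Up to a fixed dilation of the balls the two forms are pointwise comparable; see \eqref{e:dyadic}.)

A function $g\ge0$ is a \emph{Haj\l asz gradient} of $f$ if $|f(x)-f(y)|\le|x-y|(g(x)+g(y))$ for all $x,y\in E$ outside a null set. For $0<p<\infty$ we write $\|\nabla_Hf\|_p\in[0,\infty]$ for the infimum of $\|g\|_{L^p(\sigma)}$ over all such $g$. The space $M^{1,p}(E)$ consists of those $f\in L^p(E)$ for which it is finite.

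\begin{theorem}[{\cite[Theorems A and B]{AMV}}]\label{t:AMV}
Let $E$ be UR, $1<p<\infty$ and $1\le q\le\infty$. If $s<\min\{p,2\}$, then $\|\G^qf\|_p\lesssim\|\nabla_Hf\|_p$ for $f\in M^{1,p}(E)$. If $f$ is Lipschitz, its tangential gradient satisfies $\|\nabla_tf\|_p\lesssim\|\G^qf\|_p$, subject to a normalization at the top scale (see Remark \ref{r:top}).
\end{theorem}

The two gradients are not comparable in general, and \cite{AMV} obtains a two-sided estimate only for Lipschitz functions on sets with a Poincar\'e inequality. Our main result removes both hypotheses, covers all exponents, and shows that the remaining hypotheses are necessary.

\begin{maintheorem}\label{t:A}
Let $E$ be Ahlfors $d$-regular, $0<p<\infty$ and $0<q\le\infty$. The following are equivalent.
\begin{enumerate}
\item $E$ is uniformly rectifiable and $s<\min\{p,2\}$.
\item For every $f\in L^p(E)$,
\[
\|\nabla_Hf\|_p\approx\|\G^qf\|_p+\frac1{\diam E}\inf_{c\in\R}\|f-c\|_p ,
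\]
where the last term is absent if $E$ is unbounded.
\item $\|G^qf\|_p\lesssim\|\nabla_Hf\|_p$ for all compactly supported Lipschitz functions $f$.
\end{enumerate}
In particular, under \textup{(1)}, a function $f\in L^p(E)$ belongs to $M^{1,p}(E)$ if and only if $\G^qf\in L^p(E)$.
\end{maintheorem}

One half of (2) needs neither rectifiability nor any restriction on the exponents. To state it, fix $x_0\in E$ and put
\[
\osc^q_f(B)=\inf_{c\in\R}\Omega^q_f(B,c),\qquad
\tau^q_f=\liminf_{r\uparrow\diam E}\osc_f^q(B(x_0,2r)).
\]

\begin{maintheorem}\label{t:B}
Let $E$ be any Ahlfors $d$-regular set, $0<p<\infty$ and $0<q\le\infty$. For every measurable $f:E\to\R$,
\[
\|\nabla_Hf\|_p\lesssim\|\G^qf\|_p+\sigma(E)^{1/p}\,\tau_f^q ,
\]
where $\infty\cdot0=0$. The constant depends only on $n,d,p,q$ and $C_E$.
\end{maintheorem}

The necessity of uniform rectifiability comes from the next theorem. The dyadic cubes $Q$ of $E$ and their balls $B_Q$ are described in Section \ref{s:cubes}.

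\begin{maintheorem}\label{t:C}
For each $m\ge1$ there is $\ve=\ve(n,d,m,C_E)>0$ with the following property. For each cube $Q$ let $X_Q$ be a vector space of measurable functions on $E\cap B_Q$ with $\dim X_Q\le m$. Call $Q$ \emph{bad for $f$} if
\[
\sigma\big(\{y\in B_Q:|f(y)-A(y)|>\ve\ell(Q)\}\big)>\ve\,\sigma(B_Q)\qquad\text{for every }A\in X_Q .
\]
Suppose that there is $C_0$ such that, for every smooth $1$-Lipschitz $f:\R^n\to\R$ and every cube $R$,
\begin{equation}\label{e:wala}
\sum_{Q\subset R,\ Q\text{ bad for }f}\sigma(Q)\le C_0\,\sigma(R).
\end{equation}
Then $E$ is uniformly rectifiable.
\end{maintheorem}

Finally, we determine what survives on the boundary of the range.

\begin{maintheorem}\label{t:D}
Let $E,p,q$ be as in Theorem \ref{t:A}. The estimate $\|\G^qf\|_{L^{p,\infty}}\lesssim\|\nabla_Hf\|_p$ holds on $M^{1,p}(E)$ if and only if $E$ is uniformly rectifiable, $s\le p$ and $s<2$. The same is true with $G^q$ in place of $\G^q$.
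\end{maintheorem}

\subsection{Remarks on Theorems \ref{t:A} and \ref{t:B}}

\begin{remark}
If $E$ is rectifiable and $f$ is Lipschitz, then $|\nabla_tf|\le2g$ almost everywhere for every Haj\l asz gradient $g$, as one sees at the points of approximate continuity of $g$. So Theorem \ref{t:B} contains the second half of Theorem \ref{t:AMV}. There is no reverse inequality between the gradients: if $E$ consists of two disjoint closed discs, the indicator function of one of them has $\nabla_tf=0$.
\end{remark}

\begin{remark}\label{r:top}
The top-scale terms cannot be omitted, since $\G^qf\equiv0$ when $f$ is affine and $E$ is a $d$-plane or a flat disc. If $E$ is unbounded, the condition $\tau^q_f=0$ only asks that $f$ grow sublinearly, on average, along a sequence of radii.
\end{remark}

\subsection{Remarks on the literature}
The closest work is \cite{AMV}, which builds on the Carleson estimate of David and Semmes for Lipschitz functions (Theorem \ref{t:DS} below). Its results are applied to extension problems in \cite{AMV2}, and Hyde \cite{Hy} has proved a Dorronsoro theorem on RCD spaces. On $\R^d$, the space $M^{1,p}$ with $d/(d+1)<p\le1$ is a Hardy--Sobolev space \cite{KS}, and descriptions of such spaces by local polynomial approximation are classical \cite{Se,Tr}. Theorem \ref{t:D} is analogous to Fefferman's endpoint estimate for $g_\lambda^*$ \cite{Fe}.

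Whether the estimate of David and Semmes implies uniform rectifiability is listed as open in \cite{AMV}. Merlo \cite{Me} has since answered this by proving the WALA conjecture of \cite{DS2}; see also \cite{Ba2} for the qualitative problem. For $q\ge1$, the rectifiability conclusion in Theorems \ref{t:A} and \ref{t:D} can be deduced from his theorem and Lemma \ref{l:JN}. For integer $d$, Theorem \ref{t:C} goes beyond \cite[Theorem 1.2]{Me} in three ways. It needs only one threshold $\ve$, the approximating space may change from cube to cube, and the approximation is only in measure. The last feature is what gives $q<1$. Merlo's theorem, on the other hand, also excludes non-integer dimensions.

\subsection{Overview of the proof}
Both inequalities in Theorem \ref{t:A}(2) come from comparing $\G^qf$ with a Calder\'on maximal function. For the upper bound on $\G^qf$ we follow the Lipschitz truncation and good-$\lambda$ scheme of \cite{AMV}, arranged so as to reach all exponents and the endpoint.

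For Theorem \ref{t:B} we stop, as in \cite{AMV}, when the gradient of the best affine approximation or the best plane has moved. As long as this gradient has size $\lambda$, the bound $\G^qf\le\ve\lambda$ forces the graph of $f/\lambda$ to be flat. Thus $E$ is flat wherever flatness is needed, and no rectifiability has to be assumed. We glue the approximating planes of this graph one scale at a time, in the spirit of \cite{DS1,DT}, and orthogonality shows that they seldom turn.

For Theorem \ref{t:C}, suppose that too many cubes resemble one measure $\nu$, whose space $V$ of translation invariance has dimension less than $d$. We insert oscillations in the directions of $V^\perp$, cancel their gradients at finer scales, and repeat. This plan is shared with \cite{Me} and has its roots in \cite{AM,Ba1}, where the cancellation is produced by curves and width functions. Our mechanism is different. By duality, every vector in $V^\perp$ is the $\nu$-average of the gradient of a test function. By the law of large numbers, the mean of copies of this test function over many scales has nearly that vector as its gradient at most points.

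\subsection{Structure of the paper}
Sections \ref{s:not}--\ref{s:sob} contain preliminaries. Part \ref{p:1} proves the upper bounds for $\G^qf$, and Part \ref{p:2} proves Theorem \ref{t:B}. Part \ref{p:3} proves Theorem \ref{t:C} and completes the proofs of Theorems \ref{t:A} and \ref{t:D}.

\section{Notation}\label{s:not}
Implicit constants may depend on $n,d,p,q$ and $C_E$. In Part \ref{p:1} they may also depend on the UR constants, and in Part \ref{p:3} on $m$. Balls are open unless we say otherwise, and $B_d(z,r)$ is a ball in $\R^d$. For $q<1$ the triangle inequality for $\|\cdot\|_{q,B}$ holds up to a constant; we only apply it to boundedly many terms. The infima defining our coefficients are attained when finite, since they are taken over finite-dimensional families.

The orthogonal projection onto a plane $P$ is $\pi_P$, and $\vec P$ is the linear space parallel to $P$. For $d$-planes $P,P'$ we put
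\[
\angle(P,P')=\|\pi_{\vec P}-\pi_{\vec P'}\|=\max\{\dist(v,\vec P'):v\in\vec P,\ |v|=1\}\le1 .
\]

\section{Preliminaries: dyadic lattices and uniform rectifiability}\label{s:cubes}
We use the Christ--David cubes of $E$ \cite[Chapter I.3]{DS2}. They form nested partitions of $E$, one for each side length $\ell\in2^{\mathbb Z}$. Each cube $Q$ has a center $x_Q\in Q$, and
\[
\diam Q\le\ell(Q),\qquad E\cap B(x_Q,c_1\ell(Q))\subset Q,\qquad\sigma(Q)\approx\ell(Q)^d .
\]
If $E$ is bounded, the lattice starts from the single cube $E$, with $\ell(E)\approx\diam E$. A cube remembers its side length, and inclusions between cubes refer to the order of the lattice. We set
\[
B_Q=B(x_Q,30\ell(Q)),
\]
so that $Q\subset R$ implies $B_Q\subset B_R$. A family of cubes is \emph{Carleson} if the measures of its members inside any cube $R$ add up to at most $C\sigma(R)$.

If $B\subset B'$ are centered on $E$ and have comparable radii, then $\|u\|_{q,B}\lesssim\|u\|_{q,B'}$, and the same follows for $\Omega^q_f$, $\beta^q$, $\gamma^q_f$ and $\osc^q_f$. On balls containing $E$, each of these coefficients is a constant multiple of $1/r_B$. Hence
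\begin{equation}\label{e:dyadic}
\G^qf(x)^2\approx\sum_{Q\ni x}\gamma_f^q(B_Q)^2\approx\sum_{Q\ni x}\gamma_f^q(3B_Q)^2,
\end{equation}
and likewise for $G^q$ and $\Omega^q_f$. All the coefficients increase with $q$.

A ball is \emph{admissible} if it is centered on $E$ and, when $E$ is bounded, $r_B\le30\ell(E)$. Such balls satisfy $\sigma(B)\approx r_B^d$.

\begin{lemma}\label{l:spread}
Let $B$ be an admissible ball of radius $r$.
\begin{enumerate}
\item If $L$ is an affine subspace with $\dim L<d$ and $0<\delta<1$, then $\sigma(\{y\in B:\dist(y,L)\le\delta r\})\lesssim\delta\,\sigma(B)$.
\item If $Y\subset E\cap B$ and $\sigma(Y)\ge\sigma(B)/2$, there are $y_0,\dots,y_d\in Y$ with $|\sum_{i=1}^d t_i(y_i-y_0)|\gtrsim r\sum_i|t_i|$ for all $t\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (1) is covered by $\lesssim\delta^{1-d}$ balls of radius $\delta r$. By (1) we can choose each $y_i\in Y$ at distance $\gtrsim r$ from the affine span of the previous ones. Since $|y_i-y_0|\le2r$, this gives (2).
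\end{proof}

We use two results of David and Semmes. The first combines the geometric lemma of \cite{DS1} with \cite[Proposition III.4.2]{DS2}; both are recalled in \cite{AMV}. The condition $s<2$ means $q<2d/(d-2)$ if $d\ge2$ and $q\le\infty$ if $d=1$. The case $q<1$ follows from $q=1$.

\begin{theorem}\label{t:DS}
Let $E$ be UR, $s<2$, and let $F:E\to\R$ be $1$-Lipschitz. There are affine maps $A_Q$ with $|\nabla A_Q|\lesssim1$ such that, for every cube $R$,
\[
\sum_{Q\subset R}\big(\Omega_F^q(B_Q,A_Q)^2+\beta^q(B_Q)^2\big)\sigma(Q)\lesssim\sigma(R).
\]
In particular, $\sum_{Q\subset R}\gamma^q_F(B_Q)^2\sigma(Q)\lesssim\sigma(R)$.
\end{theorem}

The second is the criterion of bilateral approximation by unions of planes. Say that $Q$ is \emph{$\eta$-BAUP} if there is a union $S$ of $d$-planes such that every point of $E\cap B_Q$ is within $\eta\ell(Q)$ of $S$, and every point of $S\cap B_Q$ is within $\eta\ell(Q)$ of $E$.

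\begin{theorem}[{\cite[Proposition II.3.18]{DS2}}]\label{t:BAUP}
If for each $\eta>0$ the cubes that are not $\eta$-BAUP form a Carleson family, then $E$ is UR.
\end{theorem}

\section{Preliminaries: Sobolev spaces and maximal functions}\label{s:sob}
The following maximal function goes back to Calder\'on \cite{Ca}:
\[
f^\sharp(x)=\sup_{Q\ni x}\osc_f^q(B_Q)\approx\sup_{r>0}\osc^q_f(B(x,r)).
\]
The two lemmas of this section are known. We include the proofs because we need all exponents.

\begin{lemma}\label{l:sharp}
There is a function $f^*$ on $\{f^\sharp<\infty\}$, equal to $f$ almost everywhere there, such that for $x,y$ in this set and $r>0$,
\[
\|f-f^*(x)\|_{q,B(x,r)}\lesssim rf^\sharp(x),\qquad
|f^*(x)-f^*(y)|\lesssim|x-y|\big(f^\sharp(x)+f^\sharp(y)\big).
\]
In particular $\|\nabla_Hf\|_p\lesssim\|f^\sharp\|_p$.
\end{lemma}

\begin{proof}
Let $c_r$ be an optimal constant in $\osc_f^q(B(x,r))$. If $r/2\le r'\le r$, comparing both constants with $f$ on $B(x,r')$ gives $|c_r-c_{r'}|\lesssim rf^\sharp(x)$. So $c_r$ has a limit $f^*(x)$ as $r\to0$, and $|c_r-f^*(x)|\lesssim rf^\sharp(x)$. This gives the first estimate, which implies $f^*=f$ at the points of approximate continuity of $f$. For the second, put $r=|x-y|$ and compare $f^*(x)$ and $f^*(y)$ with $f$ on $B(x,r)\subset B(y,2r)$.
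\end{proof}

The next lemma is Haj\l asz's Sobolev inequality \cite[Theorem 8.7]{Ha}; for $q=\infty$ see \cite{Zh}. Let $M$ be the Hardy--Littlewood maximal operator of $(E,\sigma)$.

\begin{lemma}\label{l:sob}
Suppose that $q<\infty$ or $d=1$. If $g$ is a Haj\l asz gradient of $f$, then $\osc_f^q(B)\lesssim\|g\|_{s,2B}$ for all admissible $B$. Hence $f^\sharp\lesssim(M(g^s))^{1/s}$.
\end{lemma}

\begin{proof}
We may rescale so that $r_B=1$ and $\|g\|_{s,2B}=1$. Let $H_k$ be the set of points of $E\cap2B$, outside the exceptional null set, where $g\le2^k$. The numbers $t_k=2^{ks}\sigma(2B\setminus H_k)$ satisfy $\sum_kt_k\lesssim1$. Put $\rho_k=(C_E2^{-ks}t_k)^{1/d}+4^{-k}$, and choose $0\le k_0\lesssim1$ with $\sum_{k\ge k_0}\rho_k<\min\{1,\diam E\}$. For $k\ge k_0$, every ball of radius $\rho_k$ centered on $E$ and contained in $2B$ meets $H_k$.

So from $y_k\in B\cap H_k$, $k\ge k_0$, we can descend to points $y_j\in H_j$, $k_0\le j<k$, with $|y_{j+1}-y_j|<\rho_j$. On $H_{k_0}$ the function $f$ is within $O(1)$ of a constant $c$. As $1-s/d=s/q$, we obtain
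\[
|f(y_k)-c|\lesssim1+\sum_{k_0\le j<k}2^j\rho_j\lesssim1+\sum_{k_0\le j<k}2^{js/q}\,t_j^{1/d}.
\]
If $q=\infty$ and $d=1$, this is $\lesssim1$. If $q<\infty$, it is $\lesssim2^{ks/q}$, whence $|f-c|^q\lesssim1+g^s$ almost everywhere on $B$.
\end{proof}

\part{Upper bounds for the square function}\label{p:1}

\section{The upper bounds via a good-$\lambda$ inequality}

\begin{theorem}\label{t:upper}
Let $E$ be UR, $s<2$ and $0<p<\infty$. Then $\|\G^qf\|_p\lesssim\|f^\sharp\|_p$ and $\|\G^qf\|_{L^{p,\infty}}\lesssim\|f^\sharp\|_{L^{p,\infty}}$. Consequently
\[
\|\G^qf\|_p\lesssim\|\nabla_Hf\|_p\ \text{ if }s<p,\qquad
\|\G^qf\|_{L^{p,\infty}}\lesssim\|\nabla_Hf\|_p\ \text{ if }s=p .
\]
\end{theorem}

We deduce it from the following square function estimate.

\begin{lemma}\label{l:upper}
Let $E$ be UR, $s<2$, $t>0$ and $Z=\{f^\sharp\le t\}$. For every cube $R$,
\[
\sum_{Q\subset R,\ Q\cap Z\neq\emptyset}\gamma_f^q(B_Q)^2\sigma(Q)\lesssim t^2\sigma(R).
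\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:upper}]
We may assume $f^\sharp<\infty$ almost everywhere, so that all $\gamma_f^q(B_Q)\le\osc^q_f(B_Q)$ are finite. Let $\mathcal F$ be a finite family of cubes and $S^2=\sum_{Q\in\mathcal F}\gamma_f^q(B_Q)^2\mathbf 1_Q$. The set $\{S>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $\sum_{Q\in\mathcal F,\,Q\supset R}\gamma_f^q(B_Q)^2>\lambda^2$. For $x$ in such a cube,
\[
S(x)^2\le\lambda^2+\sum_{x\in Q\subset R}\gamma^q_f(B_Q)^2 .
\]
Lemma \ref{l:upper} with $t=\ve\lambda$ and Chebyshev's inequality on $R\cap Z$ give
\[
\sigma(\{S>2\lambda\})\le C\ve^2\sigma(\{S>\lambda\})+\sigma(\{f^\sharp>\ve\lambda\}).
\]
Take $\ve$ with $2^pC\ve^2\le1/2$. As $S$ is bounded and has bounded support, the first term on the right can be absorbed, both in $L^p$ and in $L^{p,\infty}$. Letting $\mathcal F$ increase and using \eqref{e:dyadic} proves the first two estimates. The others follow from the maximal theorem and Lemma \ref{l:sob}, which applies because $q=\infty$ and $s<2$ force $d=1$.
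\end{proof}

\begin{proof}[Proof of Lemma \ref{l:upper}]
Assume $Z\ne\emptyset$. By Lemma \ref{l:sharp}, $f^*|_Z$ has a $Ct$-Lipschitz extension $F$. Put $h=f-F$. If $y\in E$ and $r>\dist(y,Z)$, pick $z\in Z\cap B(y,r)$ to get
\[
\|h\|_{q,B(y,r)}\lesssim\|f-f^*(z)\|_{q,B(z,2r)}+tr\lesssim tr .
\]
So $h=0$ almost everywhere on $\overline Z$. The set $E\setminus\overline Z$ is partitioned by the maximal cubes $W$ with $\dist(W,Z)\ge\ell(W)$. These satisfy $\dist(x_W,Z)<4\ell(W)$, and therefore $\|h\|_{L^q(W)}\lesssim t\,\ell(W)^{d/s}$.

Let $Q\subset R$ meet $Z$, and let $\mathcal W(Q)$ consist of those $W$ that meet $B_Q$. They satisfy $\theta_W:=\ell(W)/\ell(Q)\le31$ and $W\subset3B_Q$, so $\sum_{\mathcal W(Q)}\theta_W^d\lesssim1$. It follows that, for some $\kappa>0$,
\[
\frac{\|h\|_{q,B_Q}^2}{\ell(Q)^2}\lesssim t^2\big\|(\theta_W^{d/s})_{W\in\mathcal W(Q)}\big\|_{\ell^q}^2\lesssim t^2\sum_{W\in\mathcal W(Q)}\theta_W^{d+\kappa}.
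\]
Indeed, for $q\ge2$ we bound the $\ell^q$ norm by the $\ell^2$ norm and take $\kappa=2d/s-d>0$. For $q<2$ we take $\kappa=q$ and use $\sum\theta_W^{d+q}\lesssim1$.

A given $W$ belongs to $\mathcal W(Q)$ for boundedly many $Q$ of each size, and only if $\ell(Q)\gtrsim\ell(W)$. Summing a geometric series,
\[
\sum_{Q\subset R,\ Q\cap Z\ne\emptyset}\frac{\|h\|_{q,B_Q}^2}{\ell(Q)^2}\,\sigma(Q)\lesssim t^2\sum_{W\subset3B_R}\ell(W)^d\lesssim t^2\sigma(R).
\]
Since $\gamma_f^q(B_Q)\lesssim\gamma_F^q(B_Q)+\|h\|_{q,B_Q}/\ell(Q)$, Theorem \ref{t:DS} finishes the proof.
\end{proof}

\part{Proof of Theorem \ref{t:B}. The Haj\l asz gradient from the square function}\label{p:2}

In this part $E$ is only Ahlfors regular. We may assume that $\G^qf\in L^p$. Put $\gamma_Q=\gamma^q_f(3B_Q)$. By \eqref{e:dyadic},
\begin{equation}\label{e:gQ}
\gamma_Q\lesssim\inf_Q\G^qf\le\sigma(Q)^{-1/p}\|\G^qf\|_p<\infty .
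\end{equation}

\section{Adapted pairs}
An \emph{adapted pair} $(A,P)$ consists of an affine function $A$ and a $d$-plane $P$ with $\nabla A\in\vec P$. Its \emph{error} is the function $e=|f-A|+|\nabla A|\dist(\cdot,P)$ on $E$. The next lemma refines an estimate from \cite[Section 5]{AMV}.

\begin{lemma}\label{l:pairs}
Let $B$ be admissible, and let $(A,P)$, $(A',P')$ be adapted pairs whose errors satisfy $\|e\|_{q,B},\|e'\|_{q,B}\le t\,r_B$. Then $a=\nabla A$ and $a'=\nabla A'$ satisfy
\[
|a-a'|+\max\{|a|,|a'|\}\angle(P,P')\lesssim t .
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $e+e'\lesssim tr_B$ on a subset of $E\cap B$ of measure at least $\sigma(B)/2$. Choose $y_0,\dots,y_d$ there as in Lemma \ref{l:spread}, and let $H$ be the $d$-dimensional span of the $y_i-y_0$. A unit vector $v\in H$ equals $\sum t_i(y_i-y_0)$ with $\sum|t_i|\lesssim1/r_B$, so
\[
|(a-a')\cdot v|+|a|\dist(v,\vec P)+|a'|\dist(v,\vec P')\lesssim t .
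\]
Thus $|\pi_H(a-a')|$, $|a|\angle(H,P)$ and $|a'|\angle(H,P')$ are $\lesssim t$. Since $a\in\vec P$, we have $|a-\pi_Ha|\le|a|\angle(H,P)$, and similarly for $a'$. Hence $|a-a'|\lesssim t$. Finally $|a|\angle(P,P')\le|a|\angle(H,P)+|a'|\angle(H,P')+|a-a'|$, and the same bound holds for $|a'|\angle(P,P')$.
\end{proof}

For each cube $Q$, take $P_Q$ optimal for $\beta^q(B_Q)$ and $A$ optimal for $\gamma^q_f(B_Q)$. Set $A_Q=A\circ\pi_{P_Q}$ and $a_Q=\nabla A_Q$. Then $|a_Q|\le|\nabla A|$ and $|A-A_Q|\le|\nabla A|\dist(\cdot,P_Q)$. So $(A_Q,P_Q)$ is an adapted pair whose error $e_Q$ satisfies $\|e_Q\|_{q,B_Q}\lesssim\gamma^q_f(B_Q)\ell(Q)$.

Call $S$ a \emph{neighbor} of $Q$ if $\ell(S)\in\{\ell(Q),2\ell(Q)\}$ and $|x_S-x_Q|\le25\ell(Q)$. The parent of $Q$ is one. For a neighbor $S$ we have $B(x_Q,\ell(Q))\subset B_S\subset3B_Q$. Hence
\begin{equation}\label{e:err}
\|e_Q+e_S\|_{q,B(x_Q,\ell(Q))}\lesssim\gamma_Q\,\ell(Q),
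\end{equation}
and Lemma \ref{l:pairs} gives
\begin{equation}\label{e:nbr}
|a_Q-a_S|+|a_S|\,\angle(P_Q,P_S)\lesssim\gamma_Q .
\end{equation}
We also have
\begin{equation}\label{e:aosc}
|a_Q|\lesssim\osc^q_f(B_Q)\lesssim|a_Q|+\gamma_Q .
\end{equation}
The first inequality is Lemma \ref{l:pairs} with $A'$ constant. For the second, use the constant $A_Q(x_Q)$.

\section{Proof of Theorem \ref{t:B} via a good-$\lambda$ inequality}

\begin{mainlemma}\label{l:turn}
Let $\ve>0$ be small enough, let $R$ be a cube with $a_R\ne0$, and let $Z=\{\G^qf\le\ve|a_R|\}$. Then
\[
\sigma\Big(\Big\{x\in R\cap Z:\sup_{x\in Q\subset R}|a_Q-a_R|>\tfrac14|a_R|\Big\}\Big)\lesssim\ve^2\sigma(R).
\]
\end{mainlemma}

\begin{proof}[Proof of Theorem \ref{t:B}]
Fix a cube $Q_0$ and put $\mathcal N_0(x)=\sup_{x\in Q\subset Q_0}|a_Q|$ on $Q_0$. For $\lambda>|a_{Q_0}|$, the set $\{\mathcal N_0>\lambda\}$ is the disjoint union of the maximal cubes $R\subsetneq Q_0$ with $|a_R|>\lambda$. If such a cube meets $\{\G^qf\le\ve\lambda\}$, then \eqref{e:nbr} for its parent gives $|a_R|\le(1+C\ve)\lambda\le\frac32\lambda$. A point of $R$ with $\mathcal N_0>2\lambda$ then lies in a cube $Q\subset R$ with $|a_Q|>\frac43|a_R|$. By Main Lemma \ref{l:turn},
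\[
\sigma(\{\mathcal N_0>2\lambda,\ \G^qf\le\ve\lambda\})\le C\ve^2\sigma(\{\mathcal N_0>\lambda\})\qquad\text{for }\lambda>|a_{Q_0}| .
\]
Integrate against $\lambda^{p-1}d\lambda$ up to a finite level, absorb the right-hand side for small $\ve$, and let the level tend to infinity. This gives
\begin{equation}\label{e:local}
\int_{Q_0}\mathcal N_0^p\,d\sigma\lesssim\|\G^qf\|_p^p+|a_{Q_0}|^p\sigma(Q_0).
\end{equation}

Let $\mathcal N(x)=\sup_{Q\ni x}|a_Q|$. By \eqref{e:aosc}, $f^\sharp\lesssim\mathcal N+\G^qf$, so by Lemma \ref{l:sharp} it suffices to estimate $\|\mathcal N\|_p$. If $E$ is bounded, we apply \eqref{e:local} to $Q_0=E$ and note that $|a_E|\lesssim\osc^q_f(B_E)\approx\tau_f^q$.

If $E$ is unbounded, we may assume $\tau^q_f=0$. Let $Q_0\subset Q_1\subset\cdots$ be the successive ancestors of $Q_0$. Then $\liminf_j|a_{Q_j}|=0$ by \eqref{e:aosc}. By \eqref{e:nbr} and \eqref{e:gQ},
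\[
|a_{Q_0}|\lesssim\sum_{j\ge0}\gamma_{Q_j}\lesssim\sigma(Q_0)^{-1/p}\|\G^qf\|_p .
\]
So the right-hand side of \eqref{e:local} is $\lesssim\|\G^qf\|^p_p$. We sum over the boundedly many $Q_0$ of side $\ell$ that meet $B(x_0,\ell)$, and let $\ell\to\infty$.
\end{proof}

\section{Proof of Main Lemma \ref{l:turn}}
By homogeneity we assume $|a_R|=1$. We may also assume that $R$ meets $Z$ and that $\vec P_R=\R^d\times\{0\}$. Let $\pi:\R^n\to\R^d$ be the coordinate projection, and put $z_Q=\pi(x_Q)$.

\subsection{The stopping time}
Put $\delta(Q)=|a_Q-a_R|+\angle(P_Q,P_R)$. Let $\Tree$ consist of the cubes $Q\subset R$ that meet $Z$ and satisfy $\delta(S)\le1/4$ whenever $Q\subsetneq S\subset R$. This family is closed under taking ancestors inside $R$. Let $\Stop=\{Q\in\Tree:\delta(Q)>1/4\}$. The set to be estimated is covered by $\Stop$.

Each $Q\in\Tree$ meets $Z$, so $\sum_{Q\subset S\subset R}\gamma_S^2\lesssim\ve^2$ by \eqref{e:dyadic}. Hence $\sum_{Q\in\Tree}\gamma_Q^2\mathbf 1_Q\lesssim\ve^2$ everywhere, and
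\begin{equation}\label{e:tree}
\sup_{Q\in\Tree}\gamma_Q\lesssim\ve,\qquad\sum_{Q\in\Tree}\gamma_Q^2\,\ell(Q)^d\lesssim\ve^2\sigma(R).
\end{equation}
By \eqref{e:nbr} for the parent, $\delta(Q)\le1/3$ for all $Q\in\Tree$ if $\ve$ is small. In particular $|a_Q|\approx1$.

\begin{lemma}\label{l:graph}
If $Q\in\Tree$ and $y\in R$, then $|y-x_Q|\le\ell(Q)+2|\pi(y)-z_Q|$.
\end{lemma}

\begin{proof}
Let $v=y-x_Q$ and assume $|v|\ge\ell(Q)$. Choose $S$ with $Q\subset S\subset R$ and $\ell(S)\le|v|<2\ell(S)$. Every point of $E\cap B(x_S,3\ell(S))$ is within $\ell(S)/20$ of $P_S$. Otherwise lower regularity and $|a_S|\approx1$ would give $\|e_S\|_{q,B_S}\gtrsim\ell(S)$, which is false for small $\ve$. Applying this to $y$ and $x_Q$ gives $\dist(v,\vec P_S)\le|v|/10$. Hence $\dist(v,\vec P_R)\le(\frac13+\frac1{10})|v|$, and so $|\pi(v)|\ge|v|/2$.
\end{proof}

\subsection{The approximating functions}
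For $Q\in\Tree$, the $d$-plane $\{(y,A_Q(y)):y\in P_Q\}\subset\R^{n+1}$ is the graph of an affine map $L_Q:\R^d\to\R^{n-d+1}$. The correspondence $(\vec P_Q,a_Q)\mapsto\nabla L_Q$ is smooth with smooth inverse. So it is bounded and bi-Lipschitz on the compact set of pairs $(\vec P,a)$ with $a\in\vec P$, $|a|\le2$ and $\angle(P,P_R)\le1/2$. In particular there is $c_2\approx1$ with
\begin{equation}\label{e:far}
|\nabla L_Q-\nabla L_R|\ge c_2\qquad\text{for }Q\in\Stop .
\end{equation}
If $S\in\Tree$ is a neighbor of $Q\in\Tree$, then $|\nabla L_Q-\nabla L_S|\lesssim\gamma_Q$ by \eqref{e:nbr}. By \eqref{e:err} there is $y\in E\cap B(x_Q,\ell(Q))$ such that $(y,f(y))$ is within $C\gamma_Q\ell(Q)$ of both graphs. Therefore
\begin{equation}\label{e:LL}
|L_Q-L_S|+\ell(Q)|\nabla L_Q-\nabla L_S|\lesssim\gamma_Q\ell(Q)\quad\text{on }B_d(z_Q,4\ell(Q)).
\end{equation}

Let $\ell_k=2^{-k}\ell(R)$, let $\Tree_k$ be the set of cubes of side $\ell_k$ in $\Tree$, and let $U_k=\bigcup_{Q\in\Tree_k}B_d(z_Q,3\ell_k)$. By Lemma \ref{l:graph}, the balls $B_d(z_Q,4\ell_k)$, $Q\in\Tree_k$, have bounded overlap. So there are smooth $\phi_Q\ge0$ supported in these balls, with $|\nabla^j\phi_Q|\lesssim\ell_k^{-j}$ for $j\le2$ and $\sum_{Q\in\Tree_k}\phi_Q=1$ on $U_k$. Define
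\[
F_0=L_R,\qquad h_k=\sum_{Q\in\Tree_k}\phi_Q\,(L_Q-F_{k-1}),\qquad F_k=F_{k-1}+h_k\quad(k\ge1).
\]
Then
\begin{equation}\label{e:Fk}
F_k=\sum_{Q\in\Tree_k}\phi_QL_Q\quad\text{on }U_k .
\end{equation}
Let $Q\in\Tree_k$, $k\ge1$. Looking at its parent, we see that $B_d(z_Q,4\ell_k)\subset U_{k-1}$. On this ball, therefore,
\[
L_Q-F_{k-1}=\sum_{S\in\Tree_{k-1}}\phi_S\,(L_Q-L_S).
\]
Only cubes $S$ with $|z_S-z_Q|\le12\ell_k$ contribute, and they are neighbors of $Q$ by Lemma \ref{l:graph}. By \eqref{e:LL}, $|\nabla^j(\phi_Q(L_Q-F_{k-1}))|\lesssim\gamma_Q\ell_k^{1-j}$ for $j=0,1,2$. With $t_k^2=\sum_{Q\in\Tree_k}\gamma_Q^2\ell_k^d$, we get
\begin{equation}\label{e:hk}
\|h_k\|_\infty\lesssim\ve\ell_k,\qquad\|h_k\|_{L^2(\R^d)}\lesssim\ell_kt_k,\qquad\|\Delta h_k\|_{L^2(\R^d)}\lesssim t_k/\ell_k .
\end{equation}
For $j\le k$, integration by parts gives $|\langle\nabla h_j,\nabla h_k\rangle|=|\langle\Delta h_j,h_k\rangle|\lesssim2^{j-k}t_jt_k$. So for every $N$, by \eqref{e:tree},
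\begin{equation}\label{e:energy}
\int_{\R^d}|\nabla F_N-\nabla L_R|^2\lesssim\sum_kt_k^2\lesssim\ve^2\sigma(R).
\end{equation}

\subsection{The packing estimate}
Let $Q\in\Stop\cap\Tree_k$ with $k\le N$, and let $D_Q\supset\pi(Q)$ be the closed ball in $\R^d$ with center $z_Q$ and radius $\ell_k$. By \eqref{e:Fk}, Lemma \ref{l:graph} and \eqref{e:LL}, we have $|F_k-L_Q|\lesssim\ve\ell_k$ on $D_Q$. By \eqref{e:hk} the same holds for $|F_N-L_Q|$. The divergence theorem shows that the mean of $\nabla F_N$ over $D_Q$ is within $C\ve$ of $\nabla L_Q$. For small $\ve$, \eqref{e:far} then gives
\[
\ell(Q)^d\lesssim\int_{D_Q}|\nabla F_N-\nabla L_R|^2 .
\]
Among these finitely many balls choose disjoint ones $D_{Q_i}$ whose triples cover them all. By Lemma \ref{l:graph}, a point of $R$ that projects into $3D_{Q_i}$ is within $7\ell(Q_i)$ of $x_{Q_i}$. Hence, by \eqref{e:energy},
\[
\sigma\Big(\bigcup\{Q\in\Stop:\ell(Q)\ge\ell_N\}\Big)\lesssim\sum_i\ell(Q_i)^d\lesssim\ve^2\sigma(R).
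\]
Letting $N\to\infty$ proves Main Lemma \ref{l:turn}, and with it Theorem \ref{t:B}.\qed

\part{Proof of Theorem \ref{t:C}. The hypotheses are necessary}\label{p:3}

\section{Test functions}

\begin{lemma}\label{l:test}
Given $m\ge1$, there are $\ve_0>0$ and a finite family $\mathcal P$ of smooth periodic functions $\Phi:\R^n\to[-1,1]$, depending only on $n,d,m,C_E$, with the following property. Let $V$ be a linear subspace with $\dim V<d$, let $B$ be an admissible ball of radius $r$, and let $X$ be a vector space of measurable functions on $E\cap B$ with $\dim X\le m$. Then some $\Phi\in\mathcal P$ satisfies
\[
\sigma\big(\{y\in B:|\Phi(\pi_{V^\perp}y/r)-A(y)|\ge\tfrac12\}\big)>\ve_0\,\sigma(B)\qquad\text{for all }A\in X .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:spread} there is $\delta>0$ such that the closed $\delta r$-neighborhood of any translate of $V$ meets $B$ in measure at most $\sigma(B)/(4m)$. Consider points $w_0,\dots,w_m\in\R^n$ with $\delta\le|w_i-w_j|\le2$ for $i\neq j$, and signs $\epsilon_0,\dots,\epsilon_m$. Some smooth $4\mathbb Z^n$-periodic $\Phi$ with $|\Phi|\le1$ has $\epsilon_i\Phi(w_i)>1/2$ for all $i$. This condition is open, and the set of configurations is compact modulo $4\mathbb Z^n$. So a finite family $\mathcal P$ serves for all configurations and signs. Put $\ve_0=1/(2\#\mathcal P)$.

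Suppose that the conclusion fails for each $\Phi\in\mathcal P$, with some $A_\Phi\in X$. Then $|\Phi(\pi_{V^\perp}y/r)-A_\Phi(y)|<1/2$ for all $\Phi$ simultaneously, on a subset of $E\cap B$ of measure at least $\sigma(B)/2$. In this subset we can choose $y_0,\dots,y_m$ successively so that the points $w_i=\pi_{V^\perp}y_i/r$ are $\delta$-separated. As $\dim X\le m$, there are $t_0,\dots,t_m$, not all zero, with $\sum t_iA(y_i)=0$ for all $A\in X$. Take $\Phi$ corresponding to the $w_i$ and to the signs of the $t_i$. Then $t_iA_\Phi(y_i)>0$ whenever $t_i\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:C} via a packing estimate}
We use the $3^n$ dyadic lattices of $\R^n$ given by the one-third trick. Their cubes are half-open, with side lengths in $2^{\mathbb Z}$, and every ball lies in one of these cubes of comparable size. For each cube $Q$ of $E$ fix such a cube $I(Q)\supset2B_Q$ with $\ell(I(Q))\approx\ell(Q)$. Let $\mathcal I$ be the family of all the $I(Q)$. The map $Q\mapsto I(Q)$ is boundedly many-to-one, and $\sigma(I(Q))\approx\sigma(Q)$.

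For $I\in\mathcal I$, let $\psi_I$ be the translation and dilation that takes $I$ onto $[0,1)^n$, and let $\mu_I$ be the image of $\sigma|_I/\sigma(I)$ under $\psi_I$. This is a point of the space $\mathcal M$ of probability measures on $[0,1]^n$, which is compact and metrizable in the weak topology. For $\nu\in\mathcal M$ define the linear spaces
\[
W_\nu=\Big\{\int\nabla\omega\,d\nu:\ \omega\in C_c^\infty((0,1)^n)\Big\},\qquad V_\nu=W_\nu^\perp .
\]

\begin{lemma}\label{l:flat}
Let $\dim V_\nu\ge d$ and $\eta>0$. Then $\nu$ has a neighborhood $\U$ such that $Q$ is $\eta$-BAUP whenever $\mu_{I(Q)}\in\U$.
\end{lemma}

\begin{proof}
Fix a $d$-dimensional subspace $V\subset V_\nu$. For $v\in V$ we have $\partial_v\nu=0$ in $(0,1)^n$. Sliding a test function along a segment, we see that
\begin{equation}\label{e:inv}
(z+V)\cap(0,1)^n\subset\spt\nu\qquad\text{for all }z\in\spt\nu\cap(0,1)^n .
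\end{equation}
We claim that $S=(E\cap B_Q)+V$ works once $\mu_{I(Q)}$ is close to $\nu$. If not, there are $I_j=I(Q_j)$ with $\mu_{I_j}\to\nu$, and points $y_j\in E\cap B_{Q_j}$, $y_j'\in(y_j+V)\cap B_{Q_j}$ with $\dist(y_j',E)>\eta\ell(Q_j)$. Since $2B_{Q_j}\subset I_j$, along a subsequence $\psi_{I_j}(y_j)\to z$ and $\psi_{I_j}(y'_j)\to z'$, where $z,z'\in(0,1)^n$ and $z'-z\in V$. Lower regularity gives $z\in\spt\nu$. But a fixed ball around $z'$ is $\mu_{I_j}$-null for large $j$, so $z'\notin\spt\nu$. This contradicts \eqref{e:inv}.
\end{proof}

\begin{mainlemma}\label{l:mart}
Assume \eqref{e:wala}, with $\ve=\ve(n,d,m,C_E)$ small enough. If $\dim V_\nu<d$, there are a neighborhood $\U$ of $\nu$ and integers $J,N$ with the following property. Let $\A$ be a family of cubes $I\in\mathcal I$ from one lattice, with $\mu_I\in\U$ and with all $\log_2\ell(I)$ congruent modulo $J$. Then
\[
\sum_{I\in\A,\ I\subset I_0}\sigma(I)\le2N\sigma(I_0)\qquad\text{for all }I_0\in\A .
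\]
\end{mainlemma}

\begin{proof}[Proof of Theorem \ref{t:C}]
Fix $\eta>0$. Cover $\mathcal M$ by finitely many of the neighborhoods given by the two lemmas. If $Q$ is not $\eta$-BAUP, then $I(Q)$ belongs to one of finitely many families $\A$ as in Main Lemma \ref{l:mart}. For $Q\subset R$, the cubes $I(Q)$ lie in a fixed multiple of $B_R$. Applying the Main Lemma to the maximal ones in each family, we see that the cubes that are not $\eta$-BAUP form a Carleson family. Theorem \ref{t:BAUP} applies.
\end{proof}

\section{Proof of Main Lemma \ref{l:mart}}

\subsection{Parameters and generations}
Write $V=V_\nu$ and $W=W_\nu$. Using a basis of $W$, choose a linear map $w\mapsto\omega_w\in C_c^\infty((0,1)^n)$ and $L\ge1$ with
\[
\int\nabla\omega_w\,d\nu=w,\qquad\|\omega_w\|_{C^2}\le L|w|\qquad\text{for }w\in W.
\]
Let $\mathcal P$ and $\ve_0$ come from Lemma \ref{l:test} with $m+n+1$ in place of $m$. A constant $C_1=C_1(n,d,m,C_E)\ge1$ will appear in \eqref{e:osc1}. We choose, in this order:
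\begin{itemize}
\item a large integer $K$, depending on $C_0$;
\item a small $\rho\in2^{\mathbb Z}$, $\rho<1/30$, depending on $K$;
\item an integer $T\ge16KL^2C_1^2$, and $N=K(T+1)$, $\zeta=\min\{1/N,\rho\}$;
\item $\U$ such that $|\int\nabla\omega_w\,d\mu-w|\le|w|/K$ for $\mu\in\U$ and $w\in W$;
\item a large integer $J$.
\end{itemize}
Let $\A_0=\{I_0\}$, and let $\A_{j+1}$ consist of the maximal cubes of $\A$ strictly contained in a cube of $\A_j$. Let $Y_j$ be the union of $\A_j$. It suffices to prove that $\sigma(Y_N)\le\sigma(I_0)/2$ for every $I_0\in\A$, since then $\sigma(Y_{j+N})\le\sigma(Y_j)/2$ for all $j$. So suppose that
\begin{equation}\label{e:contra}
\sigma(Y_N)>\sigma(I_0)/2 .
\end{equation}

\subsection{Oscillating and correcting functions}
We define $g_I\in C_c^\infty(\operatorname{int}I)$ for $I\in\A_j$, $0\le j<N$. The indices $j$ are split into $K$ consecutive blocks of length $T+1$. The first index of a block is called \emph{oscillating}, and the other $T$ are \emph{correcting}.

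Let $j$ be oscillating and $I\in\A_j$. Write $I=I(Q_I)$, and put $r=30\rho\ell(I)$. For each cube $Q\subset Q_I$ of side $\rho\ell(I)$, apply Lemma \ref{l:test} to $V$, to $B_Q$, and to the span of $X_Q$ and the affine functions. By pigeonholing, one $\Phi_I\in\mathcal P$ works for a family $\mathcal Q_I$ of these cubes with
\begin{equation}\label{e:QI}
\sum_{Q\in\mathcal Q_I}\sigma(Q)\ge\frac{\sigma(Q_I)}{\#\mathcal P}\gtrsim\sigma(I).
\end{equation}
Let $\chi_I$ be a standard cutoff, equal to $1$ on $B_{Q_I}$ and supported in $2B_{Q_I}$. Set
\[
g_I(y)=\chi_I(y)\,r\,\Phi_I(\pi_Wy/r).
\]
Since $r|\nabla\chi_I|\lesssim\rho$, for small $\rho$ we have
\begin{equation}\label{e:osc1}
|\nabla g_I|\le C_1:=1+\max_{\Phi\in\mathcal P}\|\nabla\Phi\|_\infty,\qquad|\pi_V\nabla g_I|\le1/K .
\end{equation}

Let $j$ be correcting, let $i$ be the first index of its block, and let $I\in\A_j$. Take $I'\in\A_i$ and $I''\in\A_{i+1}$ containing $I$. Let $w_I$ be the value of $\pi_W\nabla g_{I'}$ at the center of $I''$, and set
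\[
g_I=-\frac{\ell(I)}T\,\omega_{w_I}\circ\psi_I .
\]
As $|w_I|\le C_1$ and $\mu_I\in\U$,
\begin{equation}\label{e:corr}
|\nabla g_I|\le\frac{LC_1}T\le1,\qquad\Big|\fint_I\nabla g_I\,d\sigma+\frac{w_I}T\Big|\le\frac{C_1}{KT}.
\end{equation}

In both cases $|g_I|\le C_2\ell(I)$ and $|\nabla^2g_I|\le C_2/\ell(I)$, with $C_2$ independent of $J$ and $I$. Side lengths drop by a factor of at least $2^J$ at each generation. So for large $J$, every $I\in\A_j$, $j\le N$, satisfies
\begin{equation}\label{e:sep}
\sum_{I'\supsetneq I}\ \sup_{x,y\in I}|\nabla g_{I'}(x)-\nabla g_{I'}(y)|\le\zeta,\qquad
\sum_{I'\subsetneq I}|g_{I'}|\le\zeta\,\ell(I),
\end{equation}
where $I'$ runs over $\A_0\cup\dots\cup\A_{N-1}$.

\subsection{The martingale}
Consider the probability measure $\sigma|_{I_0}/\sigma(I_0)$, and let $\mathbb E_j$ be the conditional expectation with respect to the $\sigma$-algebra generated by $\A_0,\dots,\A_j$. For oscillating $j$ put $D_j=0$. For correcting $j$ put
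\[
D_j=(\mathbb E_{j+1}-\mathbb E_j)\sum_{I\in\A_j}\nabla g_I .
\]
These are martingale differences, constant on each cube of $\A_N$. By \eqref{e:corr},
\[
\sum_{j<N}\mathbb E|D_j|^2\le KT\Big(\frac{2LC_1}T\Big)^2\le\frac14 .
\]
By Doob's inequality, $\max_{k\le N}|\sum_{j<k}D_j|\le1$ outside a set of probability at most $1/4$. By \eqref{e:contra}, this bound holds on a finite union $Y$ of cubes of $\A_N$ with $\sigma(Y)\ge\sigma(I_0)/4$.

Let $x\in Y$, and let $I_j\in\A_j$, $0\le j\le N$, be the cubes containing $x$. For oscillating $j$, \eqref{e:osc1} and \eqref{e:sep} give
\[
|\nabla g_{I_j}(x)-w_{I_{j+1}}|\le\zeta+\frac1K .
\]
For correcting $j$, we have $D_j(x)=\fint_{I_{j+1}}\nabla g_{I_j}\,d\sigma-\fint_{I_j}\nabla g_{I_j}\,d\sigma$. So \eqref{e:corr} and \eqref{e:sep} give
\[
\Big|\nabla g_{I_j}(x)+\frac{w_{I_j}}T-D_j(x)\Big|\le\zeta+\frac{C_1}{KT}.
\]
Within one block all the vectors $w_{I_j}$ are the same. They cancel over a complete block, and contribute at most $C_1$ over an incomplete one. Hence
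\begin{equation}\label{e:partial}
\Big|\sum_{j<k}\nabla g_{I_j}(x)\Big|\le C_1+1+N\zeta+1+C_1\le5C_1\qquad\text{for }x\in Y,\ k\le N .
\end{equation}

\subsection{The contradiction}
Call $I\in\A_j$, $j<N$, \emph{live} if it meets $Y$. There are finitely many live cubes, and their ancestors in the generations $\A_j$ are live. Define the smooth function
\[
f=\sum_{I\text{ live}}g_I .
\]
Given $y\in I_0$, let $I$ be the smallest live cube containing $y$. Then $\nabla f(y)=\nabla g_I(y)+\sum_{I'\supsetneq I}\nabla g_{I'}(y)$. By \eqref{e:sep}, the last sum is within $\zeta$ of its value at a point of $I\cap Y$, where \eqref{e:partial} applies. So $f$ is $7C_1$-Lipschitz on $\R^n$.

Let $I$ be a live cube of an oscillating generation, and let $Q\in\mathcal Q_I$. The ball $B_Q\subset I$ has radius $r=30\rho\ell(I)$, and $\chi_I=1$ on it. By \eqref{e:sep} there is an affine function $A_0$ such that
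\[
|f(y)-A_0(y)-r\Phi_I(\pi_Wy/r)|\le\zeta r+\zeta\ell(I)\le r/4\qquad\text{for }y\in B_Q .
\]
By the choice of $\Phi_I$, every $A\in X_Q$ has $|f-A|\ge r/4>7\ell(Q)$ on a subset of $B_Q$ of measure greater than $\ve_0\sigma(B_Q)$. Thus $Q$ is bad for the $1$-Lipschitz function $f/(7C_1)$, provided that $\ve\le\min\{\ve_0,1/C_1\}$. This bound depends only on $n,d,m$ and $C_E$.

The families $\mathcal Q_I$ are pairwise disjoint, because $Q$ determines both the size and the position of $I$. All their cubes lie in $I_0$. Apply \eqref{e:wala} to the maximal cubes of $E$ contained in $I_0$, and use \eqref{e:QI}:
\[
C_0\,\sigma(I_0)\gtrsim\sum_{j\text{ oscillating}}\ \sum_{I\in\A_j\text{ live}}\sigma(I)\ge K\sigma(Y)\ge\frac K4\,\sigma(I_0).
\]
The implicit constant does not depend on $K$, so this is false for large $K$. Main Lemma \ref{l:mart} and Theorem \ref{t:C} are proved.\qed

\section{Proof of Theorems \ref{t:A} and \ref{t:D}}
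The weakest of the estimates in these two theorems is
\begin{equation}\label{e:weak}
\|G^qf\|_{L^{p,\infty}}\lesssim\|\nabla_Hf\|_p\quad\text{for all compactly supported Lipschitz }f .
\end{equation}
Constants below may depend on the one in \eqref{e:weak}. Note that a $1$-Lipschitz function supported in a ball $B$ has the Haj\l asz gradient $\mathbf 1_B$.

\begin{lemma}\label{l:JN}
If \eqref{e:weak} holds, then for every $1$-Lipschitz $f$ and every cube $R$,
\begin{equation}\label{e:carl}
\sum_{Q\subset R}\Omega^q_f(B_Q)^2\sigma(Q)\lesssim\sigma(R).
\end{equation}
Consequently $E$ is UR.
\end{lemma}

\begin{proof}
Apply \eqref{e:weak} to $(f-f(x_R))\chi$, where $\chi$ is a cutoff equal to $1$ on $B_R$ and supported in $2B_R$. We find $C_3$, independent of $f$ and $R$, such that $\sum_{x\in Q\subset R}\Omega_f^q(B_Q)^2\le C_3$ on at least half of $R$.

We now use the John--Nirenberg--Str\"omberg argument. Restrict all sums to a finite family of cubes, and let $\Lambda<\infty$ be the best constant in \eqref{e:carl} for $f$ and this family. The maximal cubes $R'\subset R$ with $\sum_{R'\subset Q\subset R}\Omega^q_f(B_Q)^2>C_3$ cover at most half of $R$. The cubes inside them contribute at most $\Lambda\sigma(R)/2$ to \eqref{e:carl}, and the others at most $C_3\sigma(R)$. So $\Lambda\le2C_3$, which proves \eqref{e:carl}.

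If $X_Q$ is the space of affine functions, a bad cube has $\Omega_f^q(B_Q)\gtrsim\ve^{1+1/q}$. So \eqref{e:carl} implies \eqref{e:wala}, and Theorem \ref{t:C} applies.
\end{proof}

\begin{lemma}\label{l:range}
If \eqref{e:weak} holds, then $s\le p$ and $s<2$. If it holds with $L^p$ in place of $L^{p,\infty}$, then $s<p$.
\end{lemma}

\begin{proof}
Let $B_0=B(y_0,r_0)$ be admissible. Apply Lemma \ref{l:test} with $V=\{0\}$ and $X$ the affine functions, and multiply $r_0\Phi(y/r_0)$ by a cutoff and a small constant. This gives a $1$-Lipschitz function $\varphi$ supported in $2B_0$, with $\Omega^q_\varphi(B_0)\gtrsim1$. Since $1+d/q=d/s$, any $f$ that equals $\varphi$ on $B_0$ satisfies
\begin{equation}\label{e:bump}
\Omega^q_f(B)\gtrsim(r_0/r_B)^{d/s}\qquad\text{for all balls }B\supset B_0\text{ centered on }E .
\end{equation}
In particular,
\[
G^q\varphi(x)\gtrsim\Big(\frac{r_0}{r_0+|x-y_0|}\Big)^{d/s},\qquad\|\nabla_H\varphi\|_p\lesssim r_0^{d/p}.
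\]
Let $r_0\to0$ with $y_0$ fixed. Looking at a fixed ball around $y_0$, we see that \eqref{e:weak} forces $s\le p$. If $s=p$, then
\[
r_0^{-d}\|G^q\varphi\|_p^p\gtrsim\int(r_0+|x-y_0|)^{-d}\,d\sigma(x)\to\infty
\]
by lower regularity. So the strong estimate forces $s<p$.

Finally, suppose that $s\ge2$. Fix a cube $R$ and an integer $N$. We select cubes in rounds $j=0,1,\dots$. In round $j$, inside each cube $Q\subset R$ of side $2^{-jN}\ell(R)$ that is not contained in a previously selected cube, we select one descendant $S$ of side $2^{-N}\ell(Q)$. Each round covers a proportion $\gtrsim2^{-Nd}$ of what remains. So finitely many rounds give disjoint cubes $S$ covering half of $R$. By construction, no cube is among the first $N$ strict ancestors of two different selected cubes.

The balls $B(x_S,c_1\ell(S)/2)$ are disjoint. Let $f$ be the sum of the functions $\varphi$ associated with the balls $B_0=B(x_S,c_1\ell(S)/4)$; it is $1$-Lipschitz. By \eqref{e:bump} and $s\ge2$, each ancestor $Q$ of $S$ satisfies $\Omega_f^q(B_Q)^2\sigma(Q)\gtrsim\sigma(S)$. The left-hand side of \eqref{e:carl} is therefore $\gtrsim N\sigma(R)$. For large $N$ this contradicts Lemma \ref{l:JN}.
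\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Assume (1). Theorem \ref{t:upper} gives $\|\G^qf\|_p\lesssim\|\nabla_Hf\|_p$. If $E$ is bounded and $g$ is a Haj\l asz gradient of $f$, take $c=f(y)$ at a non-exceptional point with $g(y)^p\le\fint_Eg^p\,d\sigma$. Then $\|f-c\|_p\lesssim(\diam E)\|g\|_p$.

For the opposite inequality in (2), apply Theorem \ref{t:B} with $q'=\min\{p,q\}$, noting that $\G^{q'}f\le\G^qf$ and $\tau_f^{q'}\le\tau_f^p$. If $E$ is unbounded, then $\tau^p_f=0$ because $f\in L^p$. Otherwise $\sigma(E)^{1/p}\tau_f^p=\inf_c\|f-c\|_p/(2\diam E)$. This proves (2).

Since $G^qf\le\G^qf$, (2) implies (3). By Lemmas \ref{l:JN} and \ref{l:range}, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}]
Sufficiency is contained in Theorem \ref{t:upper}. Either of the two weak type estimates implies \eqref{e:weak}, so necessity follows from Lemmas \ref{l:JN} and \ref{l:range}.
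\end{proof}

\end{document}
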